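\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CC}{{\cal C}}

\begin{document}

\title{Maximum Entropy at the Resolution Limit of\\ Quantum-Monte-Carlo Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximum entropy is a standard tool for extracting spectra from imaginary-time Quantum-Monte-Carlo (QMC) data, whose error covariance must itself be estimated from a limited number of bins. We give a formulation whose error bars are valid for every covariance and every number of bins $N\ge2$. We prove that in the limit of small errors they are as short as those of any valid method, even one that is given the exact covariance, provided that this matrix is not extremely ill-conditioned. The limit is explicit. Data of accuracy $\epsilon$ determine the spectrum near frequency $\omega$ up to the real time $t=(\beta/\pi)\arsinh[2\ln(1/\epsilon)/(\beta|\omega|+\pi)]$, and no further. The optimal error of a smeared spectral function is given, with its exact constant, by a band-limited approximation problem.
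\end{abstract}

\maketitle

\section{Introduction}

QMC simulations yield Green functions at imaginary times, and the spectral function has to be inferred from them. The problem is severely ill-posed. The maximum entropy method (MaxEnt) selects one spectrum among those that fit the data \cite{JG}. What counts as a fit depends on the covariance of the errors, which is known only through the same bins that give the data.

Von der Linden, Preuss and Hanke \cite{vdL} included the errors of the covariance matrix in the analysis. From Hubbard-chain data with 160 time slices and 200 to 800 bins they concluded that this makes MaxEnt reliable whatever the number of bins. Their evidence is numerical. The common alternatives, inverting the sample covariance \cite{JG} or marginalizing over the true one \cite{SH}, need more bins than time slices.

More recent work bounds smeared spectral functions by optimizing over all positive spectra that fit the data \cite{Goulko,Lawrence,Abbott,MT}, in the tradition of strict bounds for inverse problems \cite{Stark}. There the covariance is treated as known. Lehner \cite{Lehner} tests related intervals numerically with an estimated covariance and finds some under-coverage. Jay and Saccardi \cite{JS} name the rigorous characterization of tight confidence intervals as an open problem.

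To call an error bar tight one must know what the data can resolve. For the zero-temperature Laplace kernel, the Mellin analysis of Refs.~\cite{MP,BBP} gives a resolution logarithmic in the noise. At finite temperature there are exact inversion formulas \cite{CDV}, which suffer from large cancellations \cite{BLM}, and results on singular values and condition numbers \cite{Misawa,Hofmann}. To our knowledge the optimal error itself has not been determined.

Here we determine it and show that it is reached without knowing the covariance. Let $\epsilon$ be the standard error of the data, $\lambda=\ln(1/\epsilon)$, and $T=1/\beta$ the temperature. We prove that near a frequency $\omega$ the data are asymptotically equivalent to exact knowledge of the real-time Green function for times up to
\begin{equation}
t(\omega)=\frac{\beta}{\pi}\,\arsinh\frac{2\lambda}{\beta|\omega|+\pi}\;.
\label{law}
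\end{equation}
The precise statements are Theorems 1 and 2. They hold for any number of bins $N\ge2$, and so turn the conclusion of Ref.~\cite{vdL} into a theorem for a suitably calibrated MaxEnt. They also show that no other treatment of the covariance does better at leading order.

We begin with the error statistics. As in Ref.~\cite{vdL}, the bins $D^1,\dots,D^N\in\mathbb R^L$ are independent Gaussian vectors. Their covariance $\Sigma$ is positive definite and unknown. Dropping an overall sign, their mean is
\begin{equation}
G_A(\tau_j)=\int K(\tau_j,\omega)\,dA(\omega),\qquad
K(\tau,\omega)=\frac{e^{-\tau\omega}}{1+e^{-\beta\omega}},
\end{equation}
with $\tau_j=j\Delta\tau$, $\Delta\tau=\beta/L$ and $j=0,\dots,L-1$. A spectrum $A$ is any probability measure on $[-W,W]$, where $W=\infty$ is allowed. We write $\bar D$ for the mean of the bins, $C$ for their unbiased sample covariance, and $\|\cdot\|$ for the maximum over the time slices. The accuracy is defined by $\epsilon^2=\max_j\Sigma_{jj}/N$.

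For each $j$ the ratio $[\bar D_j-G_A(\tau_j)]/\sqrt{C_{jj}/N}$ follows Student's law with $N-1$ degrees of freedom. This accounts exactly for the error of $C_{jj}$. Let $q$ be the $1-\alpha/(2L)$ quantile of that law, and define the admissible spectra by
\begin{equation}
\CC=\Bigl\{A':\ |G_{A'}(\tau_j)-\bar D_j|\le q\sqrt{C_{jj}/N}\ \text{ for all } j\Bigr\}.
\label{set}
\end{equation}
By the union bound,
\begin{equation}
P(A\in\CC)\ge1-\alpha\qquad\text{for all } A,\ \Sigma,\ L \text{ and } N\ge2 .
\label{cover}
\end{equation}
The error bar of a smeared spectral function is its range over $\CC$. It is a linear program, and all such error bars hold simultaneously.

The MaxEnt spectrum is the member of $\CC$ of largest entropy relative to a continuous, positive default model. It exists and is unique once $\CC$ has a member of finite entropy \cite{Csiszar}. With probability at least $1-\alpha$ the true spectrum satisfies the inequalities in (\ref{set}) strictly, and truncating and smoothing it gives such a member.

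The set $\CC$ is also small. We have $q\le L/\alpha$, the worst case being $N=2$. By Markov's inequality, with probability at least $1-2/\lambda$ both $C_{jj}/N$ and $[\bar D_j-G_A(\tau_j)]^2$ are at most $L\lambda\epsilon^2$ for all $j$. Then
\begin{equation}
\|G_{A'}-G_A\|\le(1+L/\alpha)\sqrt{L\lambda}\;\epsilon\qquad\text{for all } A'\in\CC .
\label{small}
\end{equation}
These steps are elementary. The work lies in showing that nothing is lost by them.

\section{Application to the spectral function of fermions}

We study the spectrum near a frequency $\omega_0$, along any sequence of problems with $\epsilon\to0$. All of $\beta,\omega_0,W,L,N,\Sigma,\alpha$ and $A$ may vary along the sequence, subject to
\begin{equation}
\frac{|\omega_0|+\lambda T}{\min(W,1/\Delta\tau)}\to0,\qquad \ln(L/\alpha)=o(\lambda).
\label{regime}
\end{equation}
The first condition keeps the scales of interest below the band edge and the inverse time step. The second makes the right side of (\ref{small}) equal to $\epsilon^{1-o(1)}$. In particular $N$ may stay equal to 2 while the bins are made longer.

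Let $t=t(\omega_0)$. We measure frequency by $x=t(\omega-\omega_0)$ and write
\begin{equation}
\av{g}_A=\int g\bigl(t(\omega-\omega_0)\bigr)\,dA(\omega)
\end{equation}
for the spectrum smeared with a function $g$. In the proofs we choose units with $\beta=\pi$ and put
\begin{equation}
\kappa=2\lambda/\pi,\qquad d=|\omega_0|+1,\qquad \theta=\min(t,1),
\end{equation}
so that $\sinh t=\kappa/d$. We will use two elementary facts:
\begin{equation}
t\,d\ge\arsinh\kappa\to\infty,\qquad \lambda/\theta=O(\lambda+d).
\label{facts}
\end{equation}

The first lemma says that the data fix the real-time signal before the time $t$. It rests on the two-constants theorem \cite{Ransford}, whose role in analytic continuation is reviewed in Ref.~\cite{Trefethen}.

\medskip\noindent{\bf Lemma 1.} {\it Fix $0<\eta\le1/10$ and a sequence $\delta=\epsilon^{1-o(1)}$. There is a sequence $\rho\to0$ with the following property. Let $\Phi$ be a fixed Schwartz function whose Fourier transform is supported in $[-1+3\eta,1-3\eta]$. Then, uniformly over all pairs of spectra with $\|G_{A'}-G_A\|\le\delta$,}
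\begin{equation}
\av{\Phi e^{-\rho^2x^2/2}}_{A'}-\av{\Phi e^{-\rho^2x^2/2}}_{A}=O\bigl(\exp(-\lambda^{\eta/3})\bigr).
\end{equation}

\noindent{\it Proof.} The function $G=G_{A'}-G_A$ is analytic in the strip $0<{\rm Re}\,\zeta<\pi$, where $|G(\zeta)|\le2$.

First we fill the gaps between the time slices. Let $p=\lceil\lambda\rceil$ and $\tau_*=3p\Delta\tau$. By (\ref{regime}) and (\ref{facts}), $\tau_*/\theta\to0$. For $\tau\in[\tau_*,\pi-\tau_*]$, interpolate $G$ at the $p$ nearest slices on either side. Each Lagrange basis polynomial has modulus at most $(p!)^2/[p!(p-1)!]=p$ at $\tau$. The nodes lie within $p\Delta\tau$ of $\tau$, and at least $2p\Delta\tau$ from the edges of the strip. Cauchy's estimate for $G^{(2p)}$ therefore bounds the interpolation error by $2\cdot4^{-p}$. Hence
\begin{equation}
|G(\tau)|\le2p^2\delta+2\cdot4^{-p}\le2e^{-(1-o(1))\lambda}\qquad\text{on }[\tau_*,\pi-\tau_*].
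\end{equation}
Apply the two-constants theorem to the half-strips above and below this segment. With $c=\pi/(\pi-2\tau_*)\to1$ it gives
\begin{equation}
|G(\tau+is)|\le2\exp\Bigl[-(1-o(1))\,\kappa\arctan\frac{\sin c(\tau-\tau_*)}{\sinh c|s|}\Bigr].
\label{two}
\end{equation}
The right side is unchanged by $\tau\to\pi-\tau$.

Next consider the windowed real-time signal
\begin{equation}
Y(s)=\int e^{-v^2y^2/2-isy}\,d(A'-A)(\omega),\qquad y=\omega-\omega_0 .
\end{equation}
For every real $\sigma$, a shift of contour in the Gaussian integral gives
\begin{equation}
e^{-v^2y^2/2-isy}=\int\frac{ds'}{\sqrt{2\pi}\,v}\;e^{(\sigma+is'-is)^2/2v^2}\,e^{-(\sigma+is')y}.
\end{equation}
Insert $1=K(0,\omega)+K(\pi,\omega)$ in $Y$. Use $\sigma=\tau$ in the first term and $\sigma=-\tau$ in the second, where $0<\tau<\pi$. This yields
\begin{equation}
|Y(s)|\le e^{\tau^2/2v^2+\tau|\omega_0|}\;
{\mathbb E}\bigl[\,|G(\tau+is')|+|G(\pi-\tau+is')|\,\bigr],
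\label{Y}
\end{equation}
where $s'$ is normal with mean $s$ and variance $v^2$.

It remains to choose $\tau$ and $v$. Put $\Omega=\kappa/\sinh[(1-\eta)t]$ and $Q=\Omega\theta$. Convexity of $\sinh$ gives $d\le(1-\eta)\Omega$. If $t\le1$, then $Q\ge t\,d\ge\kappa/2$. If $t>1$, then $Q\ge d\,e^{\eta t}\ge d(\kappa/d)^\eta\ge\kappa^\eta$. In both cases $Q\ge\kappa^\eta/2$. We take
\begin{equation}
\gamma=\max\bigl(Q^{-1/2},(\tau_*/\theta)^{1/2}\bigr),\qquad
\tau=\gamma\theta,\qquad v^2=\frac{\tau}{\eta\Omega}.
\end{equation}
Then $\gamma\to0$, $\tau_*/\tau\to0$ and $\Omega\tau\ge Q^{1/2}$. The prefactor in (\ref{Y}) is at most $e^{(1-\eta/2)\Omega\tau}$.

Let $|s|\le(1-3\eta)t$. If $|s'-s|\le\eta t$, then $c|s'|\le(1-\eta)t$ for large $\lambda$. Since $\tau/\sinh[(1-\eta)t]\to0$, Eq.~(\ref{two}) bounds both terms in (\ref{Y}) by $2e^{-(1-o(1))\Omega\tau}$. The remaining values of $s'$ have probability at most
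$2e^{-\eta^2t^2/2v^2}\le2e^{-\eta^3\Omega\tau/2\gamma^2}$, and for them we use $|G|\le2$. For large $\lambda$ we obtain
\begin{equation}
|Y(s)|\le e^{-\eta\Omega\tau/3}\le\exp(-\lambda^{\eta/3}).
\end{equation}
Finally $\rho=v/t$ satisfies $\rho^2\le\gamma/(\eta Q)\to0$. Integrating $Y(kt)$ against the Fourier transform of $\Phi$ over $k$ proves the lemma. \hfill$\square$

\medskip
The second lemma says that no usable combination of the data oscillates faster than $t$ near $\omega_0$. The potential in its proof is a constrained equilibrium potential in the sense of Rakhmanov \cite{Rakhmanov}. The passage to a limiting entire function follows an idea of Lubinsky \cite{Lubinsky}. From now on $W_1\le W$ denotes any sequence with $(|\omega_0|+\lambda T)/W_1\to0$, for instance $W_1=W$.

\medskip\noindent{\bf Lemma 2.} {\it Let $F(\omega)=w+\sum_jw_jK(\tau_j,\omega)$ have real coefficients with $|w|+\sum_j|w_j|\le e^{\lambda'}$, where $\lambda'/\lambda\to1$. Put $F^\sharp(\xi)=F(\omega_0+\xi/t)$. Suppose that for some fixed $M\ge0$
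\begin{equation}
\int_{|\omega|\le W_1}|F^\sharp(x)|\,(1+|x|)^{-M}\,dx=O(1).
\label{L1}
\end{equation}
Then a subsequence of $F^\sharp$ converges, uniformly on compact subsets of $\mathbb C$, to an entire function of exponential type at most 1.}

\medskip\noindent{\it Proof.} Write $z=\omega+iy$ and $\kappa'=2\lambda'/\pi$. The function $H(z)=2\cosh(\pi z/2)F(z)$ is entire, and $|H(z)|\le2e^{\lambda'+\pi|\omega|/2}$. For $\omega>0$ and $y\ge0$ define
\begin{equation}
V(z)=\int_0^y{\rm Re}\,\arsinh\frac{\kappa'}{\omega+iy'}\;dy',
\end{equation}
and extend $V$ continuously and evenly in $\omega$. In the first quadrant $V$ is the imaginary part of a primitive of $\arsinh(\kappa'/z)$. It is thus harmonic there, nonnegative, and zero on the real axis.

As $\omega\to0^+$, $\arsinh(\kappa'/z)$ tends to $\arcosh(\kappa'/y)-i\pi/2$ for $y<\kappa'$, and to a purely imaginary value for $y>\kappa'$. This has two consequences. For $0<y<\kappa'$ we have $\partial_\omega V=-\pi/2$, so $V+\pi|\omega|/2$ is harmonic across this segment by reflection. For $y\ge\kappa'$ we have $V(iy)=\int_0^{\kappa'}\arcosh(\kappa'/y')\,dy'=\lambda'$.

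Hence $\ln|H/2|-\pi|\omega|/2-V$ is subharmonic and bounded above in the upper half-plane slit along $[i\kappa',i\infty)$. It is at most $0$ on the slit and at most $\ln|F|$ on the real axis. By the extended maximum principle \cite{Ransford} it is at most the Poisson integral ${\cal P}(z)$ of $\ln_+|F|$ for the upper half-plane. That is,
\begin{equation}
|F(z)|\le\frac{2\,e^{V(z)+{\cal P}(z)}}{|1+e^{-\pi(|\omega|+iy)}|}.
\label{BW}
\end{equation}

Now let $z=\omega_0+\xi/t$, with $\xi$ in a fixed compact set and ${\rm Im}\,\xi>0$. We use ${\rm Re}\arsinh u\le\arsinh|u|$. Passing to a subsequence leaves two cases.

(i) If $|\omega_0|\to\infty$, then $|\omega|/d\to1$ by (\ref{facts}). Thus $V\le y\arsinh(\kappa'/|\omega|)=(1+o(1))\,{\rm Im}\,\xi$.

(ii) If $\omega_0$ is bounded, then $t\to\infty$ and $y\to0$. The integrand of $V$ is at most $t+\ln_+(2d/y')$. Thus $V\le{\rm Im}\,\xi+o(1)$.

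In both cases $z$ eventually avoids the slit and the poles of $F$, and the denominator in (\ref{BW}) exceeds $1/2$.

We split $\cal P$ into two parts. On $|\omega|>W_1$ we have $\ln_+|F|\le\lambda'$. This contributes $O(\lambda/W_1t)=o(1)$, by (\ref{facts}). On $|\omega|\le W_1$ we use
\begin{equation}
\ln_+|F^\sharp|\le\ln\bigl[1+|F^\sharp|(1+|x|)^{-M}\bigr]+M\ln\bigl(\sqrt2\,|x+i|\bigr).
\end{equation}
The Poisson kernel is at most $1/(\pi\,{\rm Im}\,\xi)$. Jensen's inequality and (\ref{L1}) therefore bound the contribution of the first term by $\ln(1+c_1/{\rm Im}\,\xi)$. The second term contributes $M\ln(\sqrt2\,|\xi+i|)$. Since $F$ is real on the real axis, we find in both half-planes, for large $\lambda$,
\begin{equation}
|F^\sharp(\xi)|\le c_2\,(1+|\xi|)^M\bigl(1+|{\rm Im}\,\xi|^{-1}\bigr)\,e^{|{\rm Im}\,\xi|},
\end{equation}
with $c_2$ independent of the compact set. The logarithm of $1+|{\rm Im}\,\xi|^{-1}$ is locally integrable. The sub-mean-value inequality for $\ln|F^\sharp|$ on unit discs therefore removes this factor, at the cost of a larger constant. Montel's theorem completes the proof. \hfill$\square$

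\section{Results}

Our upper bounds hold for every $\Sigma$. For the lower bounds we assume that the smallest eigenvalue $\epsilon_0^2$ of $\Sigma/N$ satisfies
\begin{equation}
\epsilon_0=\epsilon^{1+o(1)}.
\label{cond}
\end{equation}
This allows strong correlations. It holds whenever the condition number of $\Sigma$ is bounded by a power of $L$. We call two spectra {\it indistinguishable} if the total variation distance between the laws of their $N$ bins, for the same $\Sigma$, tends to zero.

Let ${\cal B}$ be the entire functions of exponential type at most 1 that are real and bounded on the real axis. By the Paley--Wiener theorem these are the bounded real functions with Fourier transform supported in $[-1,1]$. Define
\begin{equation}
E(g)=\inf_{\Phi\in{\cal B}}\ \sup_{x\in\mathbb R}|g(x)-\Phi(x)| .
\end{equation}
The first theorem gives the worst-case error over all spectra.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{regime}), and let $g$ be a fixed continuous function vanishing at infinity.

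(a) With probability $1-o(1)$, uniformly in $A$, the range of $\av g$ over $\CC\cup\{A\}$ has length at most $2E(g)+o(1)$. The MaxEnt spectrum thus errs by at most $2E(g)+o(1)$. The midpoint of the error bar errs by at most $E(g)+o(1)$, with probability at least $1-\alpha-o(1)$.

(b) Under (\ref{cond}) there are indistinguishable spectra whose values of $\av g$ differ by at least $2E(g)-o(1)$. For one of them, any estimator errs by at least $E(g)-o(1)$ with probability at least $1/2-o(1)$, even if it knows $\Sigma$.}

\medskip
For a smooth spectrum the weight in one resolution cell is small, and one wants the error relative to that weight. Suppose that $A$ has a density $a$, and put
\begin{equation}
m=a(\omega_0)/t,\qquad a^\sharp(x)=a(\omega_0+x/t)/a(\omega_0).
\end{equation}
We call $A$ {\it regular} if $a^\sharp\to1$ pointwise and, for some fixed $M\ge1$,
\begin{equation}
m\ge\lambda^{-M},\qquad a^\sharp(x)\le M(1+|x|)^M,\qquad
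a^\sharp(x)\ge\frac{(1+|x|)^{-M}}{M}\ \text{ for }|\omega|\le W_1 .
\end{equation}
One example is a fixed bounded density that is continuous and positive at $0$, when $\omega_0\to0$, $\lambda T\to0$, and $1/T$ grows at most like a power of $\lambda$. Another is a fixed bounded continuous density on $\mathbb R$ that is bounded below by an inverse power of $1+|\omega|$, at fixed $T$ and $\omega_0$.

The relevant quantities are now those of the Beurling--Selberg problem \cite{Vaaler}, which has also been used to bound spectra of conformal field theories \cite{MPal}:
\begin{equation}
U_+(g)=\inf\Bigl\{\int\Phi\,dx:\ \Phi\in{\cal B}\cap L^1,\ \Phi\ge g\Bigr\},\qquad U_-(g)=-U_+(-g).
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{regime}). Let $A$ be regular, and let $g$ be a fixed continuous function of compact support.

(a) With probability $1-o(1)$, every $A'\in\CC$, and in particular the MaxEnt spectrum, satisfies
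\begin{equation}
U_-(g)-o(1)\le\av g_{A'}/m\le U_+(g)+o(1).
\end{equation}

(b) Under (\ref{cond}) there are spectra $A_\pm$, indistinguishable from $A$, with $\av g_{A_\pm}/m\to U_\pm(g)$. Hence any interval with coverage $1-\alpha$ for all spectra, even one built from the exact $\Sigma$, contains $m\,[U_-(g)+o(1),\,U_+(g)-o(1)]$ with probability at least $1-2\alpha-o(1)$ under $A$.}

\medskip
The error bars from (\ref{set}) are therefore optimal at each regular spectrum, including the constant.

\medskip\noindent{\it Proof of parts (a).} We work on the event (\ref{small}), where Lemma 1 applies to any two members of $\CC\cup\{A\}$. Fix a Schwartz function $h$ with $0\le h\le1$, $h(0)=1$ and Fourier transform supported in $[-1,1]$. For any function $\Phi$ put
\begin{equation}
\Phi_\eta(x)=\Phi((1-4\eta)x)\,h(\eta x).
\end{equation}
If $\Phi\in{\cal B}$, then $\Phi_\eta$ satisfies the hypothesis of Lemma 1. Let $b>0$ be arbitrary.

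For Theorem 1 choose $\Phi\in{\cal B}$ with $|g-\Phi|\le E(g)+b$. As $\eta,\rho\to0$, $g_\eta e^{-\rho^2x^2/2}$ tends to $g$ uniformly. For small fixed $\eta$ and large $\lambda$ we thus have
\begin{equation}
|g-\Phi_\eta e^{-\rho^2x^2/2}|\le E(g)+2b .
\end{equation}
Spectra have unit mass, so by Lemma 1 the range of $\av g$ has length at most $2E(g)+4b+o(1)$. The claim about the midpoint follows with (\ref{cover}).

For Theorem 2 let $g$ vanish outside $[-R,R]$, and take $\Phi\in{\cal B}\cap L^1$ with $\Phi\ge g$. Let $\Psi\ge0$ be a fixed dilated multiple of $h$, with Fourier transform supported in $[-1/2,1/2]$ and $\Psi\ge2$ on $[-2R,2R]$. Outside this interval $\Phi_\eta\ge0$. Inside it $\Phi_\eta\to\Phi$ uniformly as $\eta\to0$. For small fixed $\eta$ and large $\lambda$ we therefore have
\begin{equation}
g\le(\Phi_\eta+b\Psi)\,e^{-\rho^2x^2/2}\qquad\text{on }\mathbb R .
\end{equation}
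Integrate against the positive measure $A'$. By Lemma 1, replacing $A'$ by $A$ on the right costs $o(m)$. Dominated convergence then gives
\begin{equation}
\av g_{A'}/m\le\int(\Phi_\eta+b\Psi)\,dx+o(1).
\end{equation}
Let $\eta\to0$, then $b\to0$, and take the infimum over $\Phi$. The lower bound is the same statement for $-g$. \hfill$\square$

\medskip\noindent{\it Proof of parts (b).} We use the duality between indistinguishable pairs and linear estimators, as in Donoho \cite{Donoho}. Put
\begin{equation}
f(\omega)=g(t(\omega-\omega_0)),\qquad F_{\bf w}=\sum_jw_jK(\tau_j,\cdot),\qquad
\Xi=\lambda\sqrt L/\epsilon_0 .
\end{equation}
By (\ref{regime}) and (\ref{cond}), $\ln\Xi=(1+o(1))\lambda$. For any vector ${\bf u}$, the minimum of $-{\bf w}\cdot{\bf u}$ over the compact convex set $\sum_j|w_j|\le\Xi$ is $-\Xi\|{\bf u}\|$. The minimax theorem for bilinear functions \cite{Sion} gives
\begin{align}
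v_1&:=\sup_{A',A''}\bigl[\av g_{A'}-\av g_{A''}-\Xi\|G_{A'}-G_{A''}\|\bigr]
=\min_{\bf w}\bigl[\sup(f-F_{\bf w})-\inf(f-F_{\bf w})\bigr],\label{d1}\\
v_2&:=\sup_{A'}\bigl[\av g_{A'}-\Xi\|G_{A'}-G_A\|\bigr]
=\min_{\bf w}\Bigl[\sup(f-F_{\bf w})+\int F_{\bf w}\,dA\Bigr].\label{d2}
\end{align}
On the right, the suprema and the infimum are over $[-W,W]$.

Equal spectra are allowed on the left. Any pair that comes within 1 of either supremum therefore has Green functions at distance at most $(2\sup|g|+1)/\Xi$. Their Mahalanobis distance for the covariance $\Sigma/N$ is at most $\sqrt L/\epsilon_0$ times this, which is $O(1/\lambda)$. Such a pair is indistinguishable. It remains to bound $v_1$ and $v_2$ from below.

In (\ref{d1}) take the minimizer and add a constant to $F_{\bf w}$, so that the resulting $F$ satisfies $\sup|f-F|=v_1/2\le\sup|g|$. The constant is at most $\Xi+\sup|g|$ in modulus, and $|F|\le2\sup|g|$ on $[-W,W]$. Lemma 2 applies with $M=2$, along any subsequence. Along one that realizes $\liminf v_1$, it gives $\Phi\in{\cal B}$ with $|g-\Phi|\le\liminf v_1/2$. Hence $\liminf v_1\ge2E(g)$. This gives the pair of Theorem 1(b). The events on which an estimate lies within less than half their separation from one or the other value are disjoint, which proves the statement about estimators.

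In (\ref{d2}) take the minimizer and put $F=F_{\bf w}+\sup(f-F_{\bf w})$. Then $F\ge f$ on $[-W,W]$ and $v_2=\int F\,dA$. Consider a subsequence along which $v_2/m$ has a finite limit $U$. (It is bounded below, since $v_2\ge\av g_A$.) From $|F|\le F-f+|f|$ we get
\begin{equation}
\int|F^\sharp|\,a^\sharp\,dx\le v_2/m+2\int|g|\,a^\sharp\,dx=O(1).
\end{equation}
Regularity now gives (\ref{L1}), and Lemma 2 yields a limit $\Phi\ge g$ of type at most 1. By Fatou's lemma,
\begin{equation}
\int(\Phi-g)\,dx\le\liminf\int(F^\sharp-g)\,a^\sharp\,dx=U-\int g\,dx .
\end{equation}
So $\Phi$ is integrable. Being of exponential type, it is then also bounded, and $U\ge\int\Phi\,dx\ge U_+(g)$. Thus $\liminf v_2/m\ge U_+(g)$.

Choose $A_+$ within $\min(1,m/\lambda)$ of the supremum in (\ref{d2}). Then $\av g_{A_+}/m\ge U_+(g)-o(1)$. The reverse inequality follows from the proof of part (a), since $\|G_{A_+}-G_A\|\le\epsilon$ for large $\lambda$. The same argument for $-g$ gives $A_-$. A valid interval contains $\av g_{A_\pm}$ with probability at least $1-\alpha$ under $A_\pm$, hence at least $1-\alpha-o(1)$ under $A$. \hfill$\square$

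\medskip
We give two explicit consequences. The first concerns $-\pi^{-1}{\rm Im}\,G^R(\omega_0+i\Gamma)$, the spectrum smeared with a Lorentzian of half-width $\Gamma$. Bernstein's classical formula \cite{Akhiezer} states that $E(g)=e^{-b}/2$ for $g=b^2/(x^2+b^2)$. At fixed $b=\Gamma t$, Theorem 1 shows that the smallest possible worst-case error is
\begin{equation}
(1+o(1))\,\frac{e^{-\Gamma\,t(\omega_0)}}{2\pi\Gamma}.
\end{equation}

The second concerns gaps. Let $g$ be positive on $(-R,R)$ and zero elsewhere. For $\Phi\in{\cal B}\cap L^1$, Poisson summation gives $\int\Phi\,dx=2\pi\sum_k\Phi(\pi+2\pi k)$. If $R\le\pi$, no minorant of $g$ has positive integral, so $U_-(g)=0$. If $R>\pi$, choose $R_1\in(\pi,R)$. A small positive multiple of
\begin{equation}
(R_1^2-x^2)\,\frac{\cos^2(x/2)}{(\pi^2-x^2)^2}
\end{equation}
is a minorant with positive integral, so $U_-(g)>0$. By Theorem 2, data from a regular spectrum rule out a gap at $\omega_0$ that is wider, by any fixed factor, than
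\begin{equation}
\Delta\omega=\frac{2\pi}{t(\omega_0)}=\frac{2\pi^2T}{\arsinh\bigl[2\lambda T/(|\omega_0|+\pi T)\bigr]}.
\end{equation}
They cannot rule out that a narrower window holds a vanishing fraction of its true weight.

For $|\omega_0|\gg\lambda T$ this becomes $\Delta\omega\simeq\pi^2|\omega_0|/\lambda$, in agreement with the Mellin cutoff of Refs.~\cite{MP,BBP}. For $|\omega_0|=O(T)$ it becomes $\Delta\omega\simeq2\pi^2T/\ln\lambda$. Near the Fermi level, the resolution improves only with the double logarithm of the accuracy.

Finally we return to the three treatments of the covariance compared in Ref.~\cite{vdL}: its diagonal only, the raw matrix, and a regularized matrix. Let $B$ be any positive definite matrix, possibly computed from the bins, with smallest eigenvalue $B_{\min}$. Consider the spectra with
\begin{equation}
\chi^2=N\,(G_{A'}-\bar D)^{\sf T}B^{-1}(G_{A'}-\bar D)\le\frac{q^2\,{\rm tr}\,C}{B_{\min}}.
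\label{chi}
\end{equation}
This region contains $\CC$, so it has coverage at least $1-\alpha$. If the condition number of $B$ is $\epsilon^{-o(1)}$, its members obey (\ref{small}) up to a factor $\epsilon^{-o(1)}$. Parts (a) use nothing else, so both theorems hold for (\ref{chi}) as well.

The raw matrix $B=C$ is singular for $N\le L$ and cannot be used. A diagonal or regularized matrix of moderate condition number, with the threshold (\ref{chi}), is valid and asymptotically optimal for all $N\ge2$. The same argument applies when $B=\Sigma$ is known and satisfies (\ref{cond}). Every valid threshold $\chi_0^2\le\epsilon^{-o(1)}$ then gives asymptotically tight intervals. For the thermal kernel and at leading order, this answers the question raised in Ref.~\cite{JS}.

\section{Conclusion}

We have determined how much of a spectrum can be recovered from noisy imaginary-time data at finite temperature. Near a frequency $\omega$ the data act as an exact band-limited measurement with the cutoff (\ref{law}). This fixes the minimax error of smeared spectral functions, the shortest valid error bars at regular spectra, and the narrowest gap that can be excluded. A MaxEnt analysis with Student-calibrated constraints attains these error bars from as few as two bins. Exact knowledge of a covariance matrix that satisfies (\ref{cond}) does not shorten them at leading order.

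The coverage (\ref{cover}) holds at finite accuracy, for independent Gaussian bins. The optimality statements are asymptotic in $\ln(1/\epsilon)$, and we claim no rate of convergence. At finite accuracy, more bins and the off-diagonal covariance can still help. The lower bounds do not cover frequencies near a band edge, noise whose smallest eigenvalue violates (\ref{cond}), or additional prior information such as moment sum rules or a parametric line shape.

\end{document}
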